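\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\bd{\partial}
\def\lm{\lambda}
\def\om{\omega}
\def\ovr{\overline}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\E{\mathbb E}
\def\A{\mathcal A}
\def\M{\mathcal M}

\begin{document}
\title{Admissible limit values on nonsmooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The theorems of Kor\'anyi and Stein on admissible limits of holomorphic functions, and their versions for domains of finite type, need a smooth boundary. It supplies the approach regions, a doubling measure and estimates of kernels.
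\par We prove Fatou's theorem without these tools. If a bounded domain has a nondegenerate Lipschitz plurisubharmonic defining function, then the functions in its Hardy spaces have limits almost everywhere for the pluriharmonic measure, along regions swept out by analytic disks. This covers every bounded convex domain. There the regions are Kobayashi neighborhoods of segments, and we also prove the maximal inequality in $L^p$ for all $p>0$.
\end{abstract}
\maketitle

\section{Introduction}
The theory of Hardy spaces in the unit disk $\D$ rests on Fatou's theorem and on the maximal theorem of Hardy and Littlewood. To carry them over to a bounded domain $D\subset\C^n$ one has to settle three questions:
\begin{enumerate}
\item Which measure on $\bd D$ gives meaning to ``almost everywhere''?
\item Along which regions do the limits exist?
\item Does the Hardy norm of a function control its suprema over these regions?
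\end{enumerate}

On smooth domains one uses the surface area. A.~Kor\'anyi \cite{Ko} found that in the ball the limits exist along admissible regions, which are tangent to the sphere in the complex directions. E.~M.~Stein \cite{S1} extended this to $C^2$ domains; see also L.~Lempert \cite{L1}. Regions adapted to weakly pseudoconvex points were found by A.~Nagel, E.~M.~Stein and S.~Wainger \cite{NSW} for domains of finite type in $\C^2$, and by F.~Di~Biase and B.~Fischer \cite{DF} for convex domains of finite type. S.~G.~Krantz \cite{Kr} proposed to describe such regions by the Kobayashi metric.

On Lipschitz domains the theorems of R.~Hunt and R.~Wheeden \cite{HW} and of B.~Dahlberg \cite{Da} give non-tangential limits of bounded functions outside a set of zero area. But the part of the boundary that matters for holomorphic functions may itself have zero area, as the torus in the polydisk does. Fatou theorems on such sets are classical for polydisks, tubes over cones and symmetric domains \cite{Z,SW,S2}. Their proofs use a group acting on the boundary and an explicit kernel.

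J.-P.~Demailly \cite{D} attached to every hyperconvex domain a pluriharmonic measure $\mu$. It is the area on the sphere and the Haar measure on the torus. E.~A.~Poletsky and M.~I.~Stessin \cite{PS} used his Lelong--Jensen formula to define a Hardy space $H^p_\rho$ for each plurisubharmonic exhaustion $\rho$. The largest of these spaces, $H^p_g$, comes from the pluricomplex Green function. U.~Cegrell and B.~Kemppe \cite{CK} studied boundary values for Demailly's measures in the weak-$*$ sense, and S.~\c Sahin \cite{Sa} treated complex ellipsoids. In \cite{P}, which is our starting point, Poletsky observed that too little is known about these measures to repeat the classical proofs on nonsmooth domains. He gave up approach regions and introduced strong limit values, a kind of convergence in measure. For plurisubharmonic functions he obtained them on strongly pseudoconvex domains and on the polydisk, in both cases from classical theorems on radial limits.

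We show that approach regions can be kept. Let $\A_\kappa(\zeta)$ consist of the points $\varphi(\xi)$, $|\xi|\le1-\kappa$, where $\varphi:\D\to D$ is an analytic disk whose distance to $\bd D$ exceeds a constant $\kappa$ times $|\varphi(0)-\zeta|$. Constant disks give the non-tangential cones, and in the ball one gets Kor\'anyi's regions. Our main result, Theorem \ref{T:main}, states that if $D$ has a nondegenerate Lipschitz plurisubharmonic defining function $\rho$, then every $f\in H^p_\rho$, $p>0$, has a limit along all the regions $\A_\kappa(\zeta)$ at $\mu$-almost every $\zeta$. The hypothesis holds for all convex domains, all strongly pseudoconvex domains and all nondegenerate analytic polyhedra. To our knowledge, even the existence of radial limits $\mu$-a.e.\ for bounded functions on a general convex domain is new.

Section \ref{S:osc} contains the estimate that replaces kernels and covering lemmas. If $f$ is small at the center of a disk and large elsewhere on it, then two level sets of $|f|$ are close to each other in the sense of capacity. Each such event uses up a part of the Lelong--Jensen integral, and this integral is finite.

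In Section \ref{S:mart} we realize Demailly's measures as the laws of a martingale and prove a Fatou theorem along its paths. Sections \ref{S:osc} and \ref{S:mart} apply to every bounded hyperconvex domain. In Section \ref{S:adm} we pass from paths to approach regions, in the spirit of the passage from fine to angular limits by M.~Brelot and J.~L.~Doob \cite{BD}. The limits form a trace operator, and Demailly's Poisson formula restores the function.

Section \ref{S:conv} answers all three questions for an arbitrary bounded convex domain. Let $\rho+1$ be its Minkowski functional, $\sigma$ the boundary measure of $\rho$, and $\Gamma_R(\zeta)$ the Kobayashi $R$-neighborhood of the segment $[0,\zeta)$. The measures $\sigma$ and $\mu$ have the same null sets. We prove that
\[\int_{\bd D}\sup_{\Gamma_R(\zeta)}|f|^p\,d\sigma(\zeta)\le C\|f\|^p_{H^p_\rho},\qquad 0<p<\infty,\]
and that every function in the largest space $H^p_g$ has limits along these regions almost everywhere (Theorems \ref{T:max} and \ref{T:green}).

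Our method uses the Schwarz lemma, so it does not treat general plurisubharmonic functions. We also do not know whether Theorem \ref{T:main} holds on all pseudoconvex domains with Lipschitz boundary.

\section{Oscillation on analytic disks}\label{S:osc}
Let $D\subset\C^n$ be a bounded domain. We normalize $d^c$ by $(dd^c\log|z|)^n=\delta_0$, write $\nu(u)$ for $\int u\,d\nu$, and use the calculus of Bedford and Taylor \cite{BT,Kl}. Let $v,w$ be bounded plurisubharmonic functions that agree outside a compact subset of an open set $O\Subset D$, and let $u$ be continuous and plurisubharmonic. By Stokes' theorem the measures $dd^cu\wedge(dd^cv)^{n-1}$ and $dd^cu\wedge(dd^cw)^{n-1}$ have the same mass on $O$, and
\begin{equation}\label{e:parts}
\int_Ou\,\big((dd^cw)^n-(dd^cv)^n\big)=\int_O(w-v)\,dd^cu\wedge\sum_{j=0}^{n-1}(dd^cv)^j\wedge(dd^cw)^{n-1-j}.
\end{equation}

By an \emph{exhaustion} we mean a continuous plurisubharmonic function $\rho:D\to(-\infty,0)$ that tends to $0$ at $\bd D$ and has $\int_D(dd^c\rho)^n<\infty$. We fix one and put $D_\tau=\{\rho<-\tau\}$. By \cite{D} the measures
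\[\sigma_\tau=(dd^c\max\{\rho,-\tau\})^n-1_{D\setminus D_\tau}(dd^c\rho)^n\]
are positive, are carried by $\{\rho=-\tau\}$, and converge weak-$*$ as $\tau\to0$ to a measure $\sigma$ on $\bd D$, the \emph{boundary measure} of $\rho$. For a continuous plurisubharmonic function $u$ the Lelong--Jensen formula \cite[Theorem 1.7]{D} reads
\begin{equation}\label{e:lj}
\sigma_\tau(u)=\int_{D_\tau}u\,(dd^c\rho)^n+\int_\tau^\infty N_u(s)\,ds,\qquad N_u(s)=\int_{D_s}dd^cu\wedge(dd^c\rho)^{n-1}.
\end{equation}
If $u\ge0$, then $\sigma_\tau(u)$ increases to a limit $\|u\|_\rho\le\infty$ as $\tau$ decreases to $0$. By \eqref{e:lj} both $\int u\,(dd^c\max\{\rho,-\tau\})^n$ and $\int_0^\infty N_u$ are at most $\|u\|_\rho$. Since $N_u$ is decreasing, for $\tau_k=2^{-k}$ and $c>0$ we get
\begin{equation}\label{e:sum}
\sum_{k}\tau_kN_u(c\tau_k)\le 2c^{-1}\|u\|_\rho.
\end{equation}
The Hardy space $H^p_\rho$ consists of the holomorphic functions with $\|f\|^p_{H^p_\rho}=\||f|^p\|_\rho<\infty$. It contains all bounded holomorphic functions.

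The first lemma is an inequality of Chern--Levine--Nirenberg type. A similar gluing is used in \cite[Theorem 3.1]{PS}.

\begin{Lemma}\label{L:cln}
Let $u\ge0$ be continuous and plurisubharmonic, and let $v$ be plurisubharmonic with $\rho-K\tau\le v\le K\tau$ on $D$. Put $A=4K+4$. Then
\[\int_{\{\rho\le-\tau\}}dd^cu\wedge(dd^cv)^{n-1}\le A^{n-1}N_u(\tau/4),\qquad\int_{\{\rho\le-\tau\}}u\,(dd^cv)^n\le A^n\|u\|_\rho.\]
\end{Lemma}
\begin{proof}
Let $\ell=A(\rho+\tau/2)+K\tau$. Then $\ell<\rho-K\tau$ near $\{\rho\le-\tau\}$, and $\ell\ge K\tau$ on $\{\rho\ge-\tau/2\}$. So $\tilde v=\max\{v,\ell\}$ equals $v$ near the first set and $\ell$ on the second. Stokes' theorem on $D_{\tau/4}$ gives the first inequality. The function $w=\max\{\ell,K\tau\}$ differs from $A\max\{\rho,-\tau/2\}$ by a constant, satisfies $w\ge\tilde v$, and equals $\tilde v$ on $\{\rho\ge-\tau/2\}$. Now \eqref{e:parts} gives the second inequality.
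\end{proof}

We denote by $\M(\tau)$ the class of positive measures $\nu$ on $D$ such that $\nu\le(dd^cV)^n$ for some plurisubharmonic $V$ with $-\tau\le V\le0$. For example, $\sigma_\tau\in\M(\tau)$. For $0<r<1$ and a holomorphic function $f$ we let
\[M_{\tau,r}f(z)=\sup\{|f(\varphi(\xi))|:\ \varphi:\D\to D_\tau\text{ holomorphic},\ \varphi(0)=z,\ |\xi|\le r\},\]
with the value $0$ if $z\notin D_\tau$. Given $q,\lm>0$ we put
\[u_j=\left(\frac{|f|^q}{(2^j\lm)^q}-1\right)^+,\qquad\Phi_{f,\lm}=\sum_{j\ge1}u_j.\]
The sum is locally finite, so $\Phi_{f,\lm}$ is continuous and plurisubharmonic. Moreover,
\begin{equation}\label{e:Phi}
\Phi_{f,\lm}\le C_q\lm^{-q}(|f|^q-\lm^q)^+.
\end{equation}

\begin{Theorem}\label{T:osc}
There are constants $C,c>0$, depending only on $n,q,r,K$, with the following property. If $f$ is holomorphic on $D$, $\lm,\tau>0$ and $\nu\in\M(K\tau)$, then the set
\[Z=\{z\in D:\ |f(z)|\le\lm,\ M_{\tau,r}f(z)>4\lm\}\]
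lies in an open set of $\nu$-measure at most $C\tau N_{\Phi_{f,\lm}}(c\tau)$.
\end{Theorem}
\begin{proof}
For an open set $E\subset D_\tau$ let $\om_E$ be its relative extremal function, the supremum of all plurisubharmonic $v\le0$ on $D$ with $v\le-1$ on $E$. It is plurisubharmonic, $\max\{\rho/\tau,-1\}\le\om_E\le0$, and $(dd^c\om_E)^n$ is carried by $\ovr E\cap\{\om_E=-1\}$; see \cite{BT}.

Let $r'=(1+r)/2$ and $a=\log r'/(2\log(r/32))\in(0,1/2)$. Fix $j\ge1$, put $\lm_j=2^j\lm$, and define
\[E_0=D_\tau\cap\{|f|<\lm_j\},\qquad E_1=D_\tau\cap\{|f|>2\lm_j\}\cap\{\om_0<-a\},\]
where $\om_i=\om_{E_i}$. Let $Z_j$ be the set of $z\in Z$ for which there is a disk $\varphi:\D\to D_\tau$ with $\varphi(0)=z$ such that the function $F=f\circ\varphi$ satisfies
\[2\lm_j<m:=\max_{|\xi|\le r}|F(\xi)|\le4\lm_j.\]
The sets $Z_j$ cover $Z$. It suffices to put each $Z_j$ in an open set of $\nu$-measure at most $C\tau N_{u_j}(c\tau)$.

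First we find this open set. Take $z\in Z_j$ and its disk. By the Schwarz lemma $|F(\xi)|\le\lm+2m|\xi|/r<\lm_j$ when $|\xi|\le r/32$. So $\om_0\circ\varphi=-1$ on this small disk, and the two-constants theorem gives $\om_0\circ\varphi\le-2a$ for $|\xi|\le r'$. Hence $\varphi$ maps the compact set
\[\{\xi:\ r\le|\xi|\le r',\ |F(\xi)|\ge m\}\]
into $E_1$. By the maximum principle this set meets every circle $|\xi|=s$ with $r\le s\le r'$. By Beurling's projection theorem \cite[Chapter III, \S9]{GM} its harmonic measure at $0$ is at least that of the segment $[r,r']$ in $\D\setminus[r,r']$. Call the latter number $2b$; it is positive and depends only on $r$. Then $\om_1(z)\le-2b$, and so $Z_j$ lies in the open set $\{\om_1<-b\}$.

Let $V$ be the function from the definition of $\M(K\tau)$. On $\{\om_1<-b\}$ we have $K\tau b^{-1}\om_1<V$. By the comparison principle
\begin{equation}\label{e:cap}
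\nu(\{\om_1<-b\})\le(K\tau/b)^n\int_D(dd^c\om_1)^n.
\end{equation}

To estimate the last integral let
\[W=\max\{\om_0,\ a(\om_1-1)/4\}.\]
The second entry takes values in $[-a/2,-a/4]$. Thus $0\le W-\om_0\le1$, and $W=\om_0$ on $\{\rho\ge-a\tau/4\}$. By the definition of $\om_1$ we have $\om_0\le a\om_1$. So $(dd^c\om_1)^n$ is carried by the open set $\{\om_0<-a/2\}$, on which $W=a(\om_1-1)/4$. Therefore $(dd^cW)^n\ge(a/4)^n(dd^c\om_1)^n$. Since $u_j\ge2^q-1$ on $\ovr E_1$ and $u_j=0$ on $\ovr E_0$, formula \eqref{e:parts} gives
\begin{align*}
(2^q-1)(a/4)^n\int_D(dd^c\om_1)^n&\le\int_Du_j\big((dd^cW)^n-(dd^c\om_0)^n\big)\\
&\le\int_{\{\rho\le-a\tau/4\}}dd^cu_j\wedge\big(dd^c(W+\om_0)\big)^{n-1}.
\end{align*}
We apply Lemma \ref{L:cln} to $v=\tau(W+\om_0)$, with $a\tau/4$ and $8/a$ in place of $\tau$ and $K$. The last integral is at most $C\tau^{1-n}N_{u_j}(a\tau/16)$. Together with \eqref{e:cap} this proves the theorem.
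\end{proof}

\section{Limit values along martingales}\label{S:mart}
Let $D$ be a bounded hyperconvex domain, let $G$ be its pluricomplex Green function with pole at $w_0$, and put $g=\max\{G,-1\}$. We recall some facts from \cite{D}. The function $g$ is an exhaustion and is maximal on $\{g>-1\}$. For $0<\tau<1$ the measure $\mu_\tau=(dd^c\max\{g,-\tau\})^n$ is a probability measure on $\{g=-\tau\}$, and
\begin{equation}\label{e:order}
u(w_0)\le\mu_\tau(u)\le\mu_{\tau'}(u),\qquad 0<\tau'<\tau,
\end{equation}
for every plurisubharmonic $u$. The boundary measure $\mu=\mu_{w_0}$ of $g$ is the \emph{pluriharmonic measure}. The measures $\mu_w$, $w\in D$, are bounded by multiples of each other, and the space $H^p_g$ does not depend on the pole \cite{PS}.

By the maximality of $g$, every exhaustion $\rho$ satisfies $\rho\le g$ after multiplication by a constant. We assume this in the present section and the next. Then $H^p_\rho\subset H^p_g$ by \cite[Theorem 3.1]{PS}, and $\mu\le\sigma$ by \cite[Theorem 3.4]{D}. The functions $\max\{\rho,Ag\}$ decrease to $\rho$ as $A\to\infty$. By \cite[Propositions 4.2 and 4.3]{CK} their boundary measures increase to $\sigma$ and do not exceed $A^n\mu$. Hence \emph{$\sigma$ and $\mu$ have the same null sets}.

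We use the dilation theorem of Cartier, Fell, Meyer and Strassen \cite[Chapter XI]{Me}. Let $S$ be a convex cone of continuous functions on a compact metric space, containing the constants and closed under maxima. If two probability measures satisfy $\alpha(u)\le\beta(u)$ for all $u\in S$, then there is a Markov kernel $Q$ with $\alpha Q=\beta$ and $u\le Qu$ for all $u\in S$.

By \eqref{e:order} this applies to $\mu_{\tau_k}$ and $\mu_{\tau_{k+1}}$, where $S$ consists of the restrictions to $\{g\le-\tau_{k+1}\}$ of the continuous plurisubharmonic functions on $D$. We obtain a Markov chain $X_1,X_2,\dots$ such that $X_k$ has law $\mu_{\tau_k}$ and $u(X_k)$ is a submartingale for every continuous plurisubharmonic $u$ on $D$. For martingales of this kind see \cite{E}. In particular $X_k$ is a bounded martingale. It converges almost surely to a point $X_\infty$ with law $\mu$. Note that $\rho(X_k)\le-\tau_k$.

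\begin{Lemma}\label{L:incr}
If $u$ is continuous on $\ovr D$ and plurisubharmonic on $D$, then
\[\E\big(u(X_\infty)-u(X_k)\big)\le\tau_k\int_Ddd^cu\wedge(dd^c\rho)^{n-1}.\]
\end{Lemma}
\begin{proof}
By \eqref{e:lj} for $g$, the left side is the integral over $0<s<\tau_k$ of the mass of $dd^cu\wedge(dd^cg)^{n-1}$ on $\{g<-s\}$. For $b>1$ the function $\max\{g-(b-1)s,b\rho\}$ equals its first entry on $\{g<-s\}$ and its second entry near $\bd D$. By Stokes' theorem this mass is at most $b^{n-1}\int_Ddd^cu\wedge(dd^c\rho)^{n-1}$. Let $b\to1$.
\end{proof}

The next theorem is a Fatou theorem for an arbitrary bounded hyperconvex domain. One may take $\rho=g$ in it.

\begin{Theorem}\label{T:mart}
Let $f\in H^q_\rho$ for some $q>0$. Almost surely $f(X_k)$ has a finite limit $f_\infty$, and for all $\eps,r\in(0,1)$
\[\lim_{k\to\infty}M_{\eps\tau_k,r}(f-f_\infty)(X_k)=0.\]
If $f\in H^p_g$, then $\E|f_\infty|^p=\|f\|^p_{H^p_g}$ and $\log|f(w_0)|\le\E\log|f_\infty|$. If moreover $p\ge1$, then $f(w_0)=\E f_\infty$.
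\end{Theorem}
\begin{proof}
The submartingales $|f(X_k)-c|^q$, $c=0,1,i$, are bounded in $L^1$, so they converge almost surely. A complex number is determined by its distances to $0,1,i$. Hence $f(X_k)$ converges.

Fix $c\in\C$, $\lm>0$, $\eps$ and $r$. The law of $X_k$ belongs to $\M(\tau_k)$. By Theorem \ref{T:osc}, \eqref{e:sum} and \eqref{e:Phi}, the events
\[|f(X_k)-c|\le\lm,\qquad M_{\eps\tau_k,r}(f-c)(X_k)>4\lm\]
lie in events with summable probabilities. By the Borel--Cantelli lemma, almost surely only finitely many of them occur, simultaneously for all $c\in\mathbb Q+i\mathbb Q$ and all rational $\lm,\eps,r$. Choosing $c$ with $|f_\infty-c|<\lm$ we see that the upper limit in question is at most $5\lm$. Since $\lm$ is arbitrary, it is $0$.

If $f\in H^p_g$, then Doob's $L^2$ inequality for the submartingale $|f(X_k)|^{p/2}$ shows that $\sup_k|f(X_k)|^p$ is integrable. The remaining claims follow from \eqref{e:order}, dominated convergence and Fatou's lemma.
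\end{proof}

\section{Admissible limit values}\label{S:adm}
\begin{Definition}\label{D:def}
A \emph{nondegenerate Lipschitz plurisubharmonic defining function} of a bounded domain $D$ is a Lipschitz plurisubharmonic function $\rho$ on a neighborhood of $\ovr D$ such that $D=\{\rho<0\}$ and the following holds. For every point of $\bd D$ there are a ball $U$ centered at it, a vector $e\in\C^n$ and $s_0>0$ with
\begin{equation}\label{e:nd}
\rho(z+se)\le\rho(z)-s,\qquad z\in U\cap\ovr D,\quad0\le s\le s_0.
\end{equation}
\end{Definition}

A plurisubharmonic defining function of class $C^1$ has this property. So does the maximum of finitely many plurisubharmonic $C^1$ functions, if at each boundary point the gradients of those that vanish lie in an open half-space. This includes nondegenerate analytic polyhedra. Convex domains are treated in Section \ref{S:conv}.

In this section $\rho$ is such a function, with Lipschitz constant $L\ge1$, normalized by $\rho\le g$. It is an exhaustion, and by \eqref{e:nd} $|\rho|$ is comparable to the distance to $\bd D$. Hence $H^p_\rho$ does not depend on the choice of $\rho$ \cite[Corollary 3.3]{PS}. If $\bd D$ is of class $C^2$, then $H^p_\rho=H^p_g$ by Hopf's lemma.

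For $\zeta\in\bd D$ and $0<\kappa<1$ we call a holomorphic map $\varphi:\D\to D$ a \emph{$\kappa$-disk at $\zeta$} if
\[\sup_{\D}\rho\circ\varphi<-\kappa|\varphi(0)-\zeta|.\]
Let $\A_\kappa(\zeta)$ be the set of points $\varphi(\xi)$, where $\varphi$ is a $\kappa$-disk at $\zeta$ and $|\xi|\le1-\kappa$. Up to a change of $\kappa$, these are the regions of the introduction. We say that $f$ has the \emph{admissible limit} $f^*(\zeta)$ at $\zeta$ if, for every $\kappa$ and every sequence of $\kappa$-disks $\varphi_j$ at $\zeta$ with $\varphi_j(0)\to\zeta$, the functions $f\circ\varphi_j$ tend to $f^*(\zeta)$ uniformly on $|\xi|\le1-\kappa$. Then $f(z)\to f^*(\zeta)$ whenever $z\in\A_\kappa(\zeta)$ tends to $\bd D$.

The points where the admissible limit exists form a Borel set. Indeed, fix $\kappa$ and $d>0$. The diameter of the set of values $f(\varphi(\xi))$, $|\xi|\le1-\kappa$, over all $\kappa$-disks at $\zeta$ with $|\varphi(0)-\zeta|<d$, is lower semicontinuous in $\zeta$.

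The following lemma moves the center of a disk in the direction $e$. Here $U$ and $e$ are as in \eqref{e:nd}.

\begin{Lemma}\label{L:center}
For every $\kappa\in(0,1)$ there are $\eps,r\in(0,1)$ such that the following holds for all small $\tau$. Let $\varphi:\D\to D\cap U$ be holomorphic, $\rho\circ\varphi\le-\kappa\tau$, $|\varphi(0)-z|\le\tau/L$ and $|\xi_0|\le1-\kappa$. Then there is a holomorphic map $\psi:\D\to D_{\eps\tau}$ with $\psi(0)=z+\tau e$ and $\psi(r)=\varphi(\xi_0)$.
\end{Lemma}
\begin{proof}
Let $e'=e+(z-\varphi(0))/\tau$. Since $|e'-e|\le1/L$, \eqref{e:nd} gives $\rho(x+se')\le\rho(x)$ for $x\in D\cap U$ and $0\le s\le2\tau$. Let $H$ be the conformal map of $\D$ onto the rectangle $-\eta<\operatorname{Re}s<2$, $|\operatorname{Im}s|<\eta$ with $H(0)=1$ and $H(r)=0$ for some $r\in(0,1)$. We take $\eta$ so small that $r\ge1-\kappa$ and $2L(|e|+1)\eta<\kappa/2$. Put
\[\psi(\xi)=\varphi(\xi_0\xi/r)+\tau H(\xi)e'.\]
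Each value of $H$ is within $2\eta$ of $[0,2]$, so $\rho\circ\psi<-\kappa\tau/2$. We may take $\eps=\kappa/2$.
\end{proof}

\begin{Theorem}\label{T:main}
Let $D$ be a bounded domain with a nondegenerate Lipschitz plurisubharmonic defining function $\rho$, and let $f\in H^q_\rho$ for some $q>0$. Then $f$ has a finite admissible limit $f^*(\zeta)$ at $\mu$-almost every $\zeta\in\bd D$, and $f^*(X_\infty)=f_\infty$ almost surely.
\end{Theorem}
\begin{proof}
Let $U$ and $e$ be as in \eqref{e:nd}, and let $U'\Subset U$ be a concentric ball. Finitely many such balls $U'$ cover $\bd D$. So we work on the event $X_\infty\in U'$, where $X_k\in U'$ for large $k$. Put $Y_k=X_\infty+\tau_ke$. In the first three steps $k$ is large and we write $\tau=\tau_k$.

\emph{Step 1: $f(X_k+\tau_ke)\to f_\infty$ almost surely.} Apply Lemma \ref{L:center} to the constant disk $X_k$, with $z=X_k$ and $\kappa=1/2$. Then compose $\psi$ with the automorphism of $\D$ that exchanges $0$ and $r$. This gives
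\[|f(X_k+\tau e)-f_\infty|\le M_{\eps\tau,r}(f-f_\infty)(X_k),\]
and the right side tends to $0$ by Theorem \ref{T:mart}.

\emph{Step 2: $f(Y_k)\to f_\infty$ almost surely.} Fix $c\in\C$ and $\lm>0$. Let $B_k$ be the event
\[X_k,X_\infty\in U',\qquad|f(X_k+\tau e)-c|\le\lm,\qquad|f(Y_k)-c|>2\lm.\]
We claim that the probabilities of $B_k$ are summable. Step 2 then follows from Step 1 and the Borel--Cantelli lemma, applied to all rational $c$ and $\lm$ as before.

Let $v=\log^+(|f-c|/\lm)$. Then $v^2$ is plurisubharmonic and $\|v^2\|_\rho<\infty$. The second inequality of Lemma \ref{L:cln}, applied to the function $\tau|z|^2$, bounds the Lebesgue integral of $|f|^q$ over $\{\rho\le-\tau\}$ by $C\tau^{-n}$. By the mean value inequality $|f|^q\le C|\rho|^{-3n}$ near $\bd D$. So $v\le Ck$ on $\{\rho\le-\tau\}$.

Take a smooth function $\chi$ with compact support in $U$ such that $0\le\chi\le1$ and $\chi=1$ on $U'$. Put $v_k(z)=v(z+\tau e)$ and $\Psi=\chi^2v_k^2$. By \eqref{e:nd}, translation by $\tau e$ maps $U\cap\ovr D$ into $\{\rho\le-\tau\}$. Hence $\Psi$, extended by zero, is continuous on $\ovr D$. Let $\beta=dd^c|z|^2$. The inequality $dd^cv_k^2\ge2\,dv_k\wedge d^cv_k$ and the Cauchy--Schwarz inequality give
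\[-C_1k^2\beta\le dd^c\Psi\le2\chi^2dd^cv_k^2+C_1k^2\beta\]
on $D$. This is a direct computation when $v_k$ is smooth, and follows by regularization in general. Thus $u=\Psi+C_1k^2|z|^2$ is plurisubharmonic on $D$.

The event $B=\{\Psi(X_k)=0\}$ is determined by $X_k$ and contains $B_k$. On $B_k$ we have $\Psi(X_\infty)\ge(\log2)^2$. Since $|X_j|^2$ and $u(X_j)$ are bounded submartingales,
\[(\log2)^2\,\mathbb P(B_k)\le\E\big(1_B(\Psi(X_\infty)-\Psi(X_k))\big)\le\E\big(u(X_\infty)-u(X_k)\big).\]
The measure $\beta\wedge(dd^c\rho)^{n-1}$ has finite mass on $D$, because $\rho$ is bounded and plurisubharmonic near $\ovr D$. Put $\tilde\rho(z)=\rho(z-\tau e)$. This function is plurisubharmonic on all of $D$, and $|\tilde\rho-\rho|\le L|e|\tau$. Lemma \ref{L:incr}, a translation and Lemma \ref{L:cln} now give
\[\mathbb P(B_k)\le C\tau k^2+C\tau\int_{\{\rho\le-\tau\}}dd^cv^2\wedge(dd^c\tilde\rho)^{n-1}\le C\tau_k\big(k^2+N_{v^2}(\tau_k/4)\big).\]
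By \eqref{e:sum} the claim is proved.

\emph{Step 3: almost surely $M_{\eps\tau_k,r}(f-f_\infty)(Y_k)\to0$ for all $\eps,r$.} The measures $\sigma_s$ do not exceed $(dd^c\max\{\rho,-s\})^n$. Letting $s\to0$ in a neighborhood of $\ovr D$ we get
\[\mu\le\sigma\le(dd^c\max\{\rho,0\})^n.\]
So the law of $Y_k$ on the event $X_\infty\in U'$ is at most $(dd^cV)^n$, where $V=\max\{\tilde\rho,0\}-L|e|\tau$. Hence this law belongs to $\M(L|e|\tau_k)$. By Theorem \ref{T:osc} and \eqref{e:sum} the events
\[X_\infty\in U',\qquad|f(Y_k)-c|\le\lm,\qquad M_{\eps\tau_k,r}(f-c)(Y_k)>4\lm\]
lie in events with summable probabilities. We conclude by Step 2, as in Theorem \ref{T:mart}.

\emph{Step 4.} Fix a path for which Step 3 holds for $f$ and for the $n$ coordinate functions, and let $\zeta=X_\infty$. Let $\varphi_j$ be $\kappa$-disks at $\zeta$ with $d_j=|\varphi_j(0)-\zeta|\to0$.

Suppose first that the disks lie in $U$. Choose $k=k(j)$ with $Ld_j\le\tau_k<2Ld_j$. Lemma \ref{L:center}, with $z=\zeta$ and with $\kappa/(2L)$ in place of $\kappa$, shows that
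\[\max_{|\xi|\le1-\kappa}|f(\varphi_j(\xi))-f_\infty|\le M_{\eps\tau_k,r}(f-f_\infty)(Y_k)\to0.\]

In general, since $D$ is bounded, the Schwarz lemma gives $r_0>0$ such that the $\kappa$-disks $\varphi_j(r_0\xi)$ lie in $U$ for large $j$. The first case, applied to the coordinate functions, shows that $\varphi_j\to\zeta$ near $0$. By Vitali's theorem $\varphi_j\to\zeta$ uniformly on compact subsets of $\D$. So for large $j$ the $(\kappa/2)$-disks $\varphi_j((1-\kappa/2)\xi)$ lie in $U$, and the first case applies to them. Since $(1-\kappa/2)^2\ge1-\kappa$, the function $f$ has the admissible limit $f_\infty$ at $X_\infty$. The law of $X_\infty$ is $\mu$, and the theorem follows.
\end{proof}

Thus $f\mapsto f^*$ is a trace operator, and the Poisson integral inverts it.

\begin{Corollary}\label{C:trace}
Let $f$ be as in Theorem \ref{T:main}, and suppose that $f\in H^p_g$; this holds, for example, with $p=q$. Then $\|f\|^p_{H^p_g}=\int|f^*|^p\,d\mu$. If $f^*$ vanishes on a set of positive $\mu$-measure, then $f\equiv0$. If $p\ge1$, then
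\[f(w)=\int_{\bd D}f^*\,d\mu_w,\qquad w\in D.\]
\end{Corollary}
\begin{proof}
Combine Theorems \ref{T:mart} and \ref{T:main}, taking each $w\in D$ in turn as the pole.
\end{proof}

\begin{Example}
The measure $\mu$ cannot be replaced by the area. In the bidisk let $f(z)=z_2$, $|\zeta_1|=1$ and $|\zeta_2|<1$. For $t$ near $1$ the maps $\xi\mapsto(t\zeta_1,\zeta_2+\xi(1-|\zeta_2|)/2)$ are $\kappa$-disks at $\zeta$ with a fixed $\kappa$. So $f$ has no admissible limit at $\zeta$, and such points form a set of positive area.
\end{Example}

\section{Convex domains}\label{S:conv}
Let $D$ be a bounded convex domain containing $0$, let $h$ be its Minkowski functional, and let $\rho=h-1$. This function is convex, hence plurisubharmonic and Lipschitz. Near $\zeta\in\bd D$ it satisfies \eqref{e:nd} with $e=-2\zeta$. So the results of Section \ref{S:adm} apply to a multiple of $\rho$. We take $w_0=0$. Since $h$ is homogeneous,
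\begin{equation}\label{e:hom}
\sigma_{1-t}(u)=t^n\int_{\bd D}u(t\zeta)\,d\sigma(\zeta),\qquad0<t<1.
\end{equation}

Suppose that $D$ contains the ball of radius $r_1$ about $0$ and lies in the concentric ball of radius $\Lambda r_1$. Then the distance from $z$ to $\bd D$ is at least $r_1|\rho(z)|$. Hence the Kobayashi distance $k_D$ satisfies
\begin{equation}\label{e:kob}
k_D(t\zeta,t'\zeta)\le\Lambda\left|\log\frac{1-t}{1-t'}\right|,\qquad\zeta\in\bd D.
\end{equation}
Let $B(z,R)$ be the open Kobayashi ball, and let
\[\Gamma_R(\zeta)=\bigcup_{0\le t<1}B(t\zeta,R),\qquad f_R^\sharp(\zeta)=\sup_{\Gamma_R(\zeta)}|f|.\]
In the ball the sets $\Gamma_R$ are equivalent to Kor\'anyi's regions. At a point of the torus in the polydisk they are equivalent to the regions of restricted non-tangential approach.

\begin{Lemma}\label{L:kob}
For every $R$ there are $\eps,r\in(0,1)$, depending only on $R$, such that each point of $B(t\zeta,R)$ equals $\psi(\xi)$ for some $|\xi|\le r$ and some holomorphic $\psi:\D\to D_{\eps(1-t)}$ with $\psi(0)=t\zeta$. Every region $\Gamma_R(\zeta)$ lies in some $\A_\kappa(\zeta)$, and conversely.
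\end{Lemma}
\begin{proof}
By Lempert's theorem \cite{L2}, a point of $B(t\zeta,R)$ is $\varphi(\xi)$, where $\varphi:\D\to D$ is holomorphic, $\varphi(0)=t\zeta$ and $|\xi|<\tanh R$. The function $-\rho$ is an infimum of affine functions that are positive on $D$. By Harnack's inequality $-\rho\circ\varphi\ge(1-t)(1-r')/(1+r')$ for $|\xi|\le r'=(1+\tanh R)/2$. Take $\psi(\xi)=\varphi(r'\xi)$. This proves the first claim and the inclusion $\Gamma_R(\zeta)\subset\A_\kappa(\zeta)$ for small $\kappa$.

Conversely, let $z$ be the center of a $\kappa$-disk at $\zeta$ and let $t=h(z)$. The segment from $z$ to $t\zeta$ has length at most $C(1-t)$ and lies in $\{h\le t\}$. So its Kobayashi length is bounded. The points of the disk with $|\xi|\le1-\kappa$ are at a bounded Kobayashi distance from $z$.
\end{proof}

By \eqref{e:hom} the dilations act on non-negative plurisubharmonic functions like a contraction semigroup. These functions are closed under sums and maxima, and nothing more is needed in Garsia's proof \cite{G} of Hopf's maximal ergodic theorem. We give the argument. Put
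\[u^\natural(\zeta)=\sup_{0\le r<1}\frac1{1-r^n}\int_r^1u(t\zeta)\,d(t^n).\]

\begin{Lemma}\label{L:hopf}
If $u\ge0$ is continuous on $\ovr D$ and plurisubharmonic on $D$, then $\sigma(\{u^\natural>\lm\})\le\sigma(u)/\lm$ for all $\lm>0$.
\end{Lemma}
\begin{proof}
The function
\[S(z)=\max_{0\le r\le1}\int_r^1(u(tz)-\lm)\,d(t^n)\]
is non-negative, continuous on $\ovr D$ and plurisubharmonic on $D$. On $\bd D$ we have $S>0$ exactly where $u^\natural>\lm$. For $0<s<1$ let
\[Q_s(\zeta)=\frac{S(\zeta)-s^nS(s\zeta)}{1-s^n}.\]
By \eqref{e:hom} and the monotonicity of $\sigma_\tau(S)$ we have $\sigma(Q_s)\ge0$.

If the maximum defining $S(\zeta)$ is attained at some $r\le s$, then splitting the integral at $s$ gives
\[Q_s(\zeta)\le\frac1{1-s^n}\int_s^1(u(t\zeta)-\lm)\,d(t^n).\]
Otherwise $Q_s(\zeta)\le\max u$. If $S(\zeta)>0$, the first case holds for $s$ near $1$. If $S(\zeta)=0$, then $Q_s(\zeta)\le0$. So the functions $Q_s$ are bounded above and $\limsup_{s\to1}Q_s\le1_{\{S>0\}}(u-\lm)$. By Fatou's lemma $\int_{\{S>0\}}(u-\lm)\,d\sigma\ge0$.
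\end{proof}

\begin{Theorem}\label{T:max}
Let $D$ be a bounded convex domain, $0<p<\infty$ and $R>0$. There is a constant $C=C(n,p,R,\Lambda)$ such that every holomorphic function $f$ on $D$ satisfies
\[\|f\|^p_{H^p_\rho}\le\int_{\bd D}(f_R^\sharp)^p\,d\sigma\le C\|f\|^p_{H^p_\rho}.\]
\end{Theorem}
\begin{proof}
The first inequality follows from \eqref{e:hom}. For the second we may assume that $f$ is holomorphic near $\ovr D$. The general case follows by applying the result to $f_s(z)=f(sz)$, since $f_R^\sharp\le\liminf_{s\to1}(f_s)_R^\sharp$ and $\sigma(|f_s|^p)\le s^{-n}\|f\|^p_{H^p_\rho}$.

Let $q=p/2$, $u=|f|^q$, $\eta=2^{-n-1}$ and $R'=R+\Lambda\log4$. For $\lm>0$ and $0<\tau\le1/2$ let $Z_\tau$ be the set of $\zeta\in\bd D$ with
\[|f((1-\tau)\zeta)|\le\lm,\qquad\sup_{B((1-\tau)\zeta,R')}|f|>4\lm.\]
Recall that $\sigma_\tau\in\M(\tau)$. By Lemma \ref{L:kob}, Theorem \ref{T:osc} and \eqref{e:hom} we have $\sigma(Z_\tau)\le C\tau N_{\Phi_{f,\lm}}(c\tau)$. Hence by \eqref{e:lj} and \eqref{e:Phi}
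\begin{equation}\label{e:Z}
\int_0^{1/2}\sigma(Z_\tau)\,\frac{d\tau}\tau\le C\|\Phi_{f,\lm}\|_\rho\le C\lm^{-q}\int_{\bd D}(u-\lm^q)^+\,d\sigma.
\end{equation}

Suppose that $f_R^\sharp(\zeta)>4\lm$ and $u^\natural(\zeta)\le\eta\lm^q$. Choose $t_0$ such that $|f|>4\lm$ somewhere in $B(t_0\zeta,R)$, and let $\tau_0=\min\{1-t_0,1/2\}$. By \eqref{e:kob} this ball lies in $B((1-\tau)\zeta,R')$ for $\tau_0/2\le\tau\le\tau_0$. Also
\[\int_0^{\tau_0}u((1-\tau)\zeta)\,d\tau\le2^{n-1}\tau_0u^\natural(\zeta)\le\tau_0\lm^q/4.\]
So $\zeta\in Z_\tau$ for all $\tau$ in a subset of $[\tau_0/2,\tau_0]$ of length at least $\tau_0/4$. This subset has measure at least $1/4$ with respect to $d\tau/\tau$. By Fubini's theorem, the set of such $\zeta$ has $\sigma$-measure at most four times the left side of \eqref{e:Z}.

To bound $\sigma(\{u^\natural>\eta\lm^q\})$ we apply Lemma \ref{L:hopf} to $(u-\eta\lm^q/2)^+$. Altogether
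\[\sigma(\{f_R^\sharp>4\lm\})\le C\lm^{-q}\int_{\bd D}(u-\eta\lm^q/2)^+\,d\sigma.\]
Multiplying by $\lm^{p-1}$ and integrating in $\lm$ we get $\sigma((f_R^\sharp)^p)\le C\sigma(u^2)=C\|f\|^p_{H^p_\rho}$.
\end{proof}

\begin{Corollary}\label{C:dense}
If $f\in H^p_\rho$, then $f_s\to f^*$ in $L^p(\sigma)$ as $s\to1$, and $\|f\|^p_{H^p_\rho}=\sigma(|f^*|^p)$. The polynomials are dense in $H^p_\rho$.
\end{Corollary}
\begin{proof}
Since $\sigma$ and $\mu$ have the same null sets, the first two claims follow from Theorems \ref{T:main} and \ref{T:max} by dominated convergence. Applying the second claim to $f-f_s$ we see that $f_s\to f$ in $H^p_\rho$. Each $f_s$ is a uniform limit of polynomials on the convex set $\ovr D$.
\end{proof}

At a corner the Green function may vanish faster than $\rho$, and then $H^p_g$ is larger than $H^p_\rho$. The difference costs only a change of exponent.

\begin{Proposition}\label{P:incl}
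There is $\theta=\theta(n,\Lambda)>0$ such that $H^p_g\subset H^{\theta p}_\rho$ for all $p>0$.
\end{Proposition}
\begin{proof}
By Lempert's theorem $G(z)\le\log\tanh k_D(0,z)\le-e^{-2k_D(0,z)}$. With \eqref{e:kob} this gives $g\le-|\rho|^{2\Lambda}$. Let $A>1$, $\gamma=1/(2\Lambda-1)$ and $\eps=A^{-\gamma}$. Then the function $w=\max\{\rho,Ag\}$ equals $\rho$ on $\{\rho\le-\eps\}$.

Let $\tau<\eps$. Both $w$ and $\rho$ vanish on $\bd D$, and $w\ge\rho$. So \eqref{e:lj} gives
\[\sigma_\tau(w-\rho)\le\int_0^\tau\big(N_\rho(s)-N_w(s)\big)\,ds.\]
For $s<\eps$ we have $N_w(s)\ge N_w(\eps)=N_\rho(\eps)$, while $N_\rho(s)=(1-s)^n\sigma(\bd D)$ by homogeneity. Hence $\sigma_\tau(w-\rho)\le C\tau\eps$. This is trivially true for $\tau\ge\eps$. At a point where $\rho=-\tau$ and $Ag\ge-\tau/2$ we have $w-\rho\ge\tau/2$. Therefore
\[\sigma_\tau(\{g\ge-\tau/(2A)\})\le CA^{-\gamma}.\]

Now let $f\in H^p_g$. We apply the second inequality of Lemma \ref{L:cln} to the exhaustion $g$ and the function $v=\max\{\rho,-\tau\}$, with $\tau/(2A)$ and $2A$ in place of $\tau$ and $K$. It bounds the integral of $|f|^p$ with respect to $\sigma_\tau$ over $\{g\le-\tau/(2A)\}$ by $CA^n\|f\|^p_{H^p_g}$. Thus
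\[\sigma_\tau(\{|f|^p>\lm\})\le CA^{-\gamma}+CA^n\lm^{-1}\|f\|^p_{H^p_g}\]
for all $\tau$. For $\lm>1$ we take $A=\lm^{1/(n+\gamma)}$. It follows that $\sup_\tau\sigma_\tau(|f|^{\theta p})<\infty$ whenever $\theta<\gamma/(n+\gamma)$.
\end{proof}

\begin{Theorem}\label{T:green}
Let $D\subset\C^n$ be a bounded convex domain and $f\in H^p_g$, $p>0$. For $\mu$-almost every $\zeta\in\bd D$ there is a number $f^*(\zeta)$ such that
\[\lim_{t\to1}\ \sup_{B(t\zeta,R)}|f-f^*(\zeta)|=0\qquad\text{for all }R>0.\]
The trace $f\mapsto f^*$ is an isometry of $H^p_g$ into $L^p(\mu)$. If $p\ge1$, then $f(w)=\int f^*\,d\mu_w$ for all $w\in D$.
\end{Theorem}
\begin{proof}
By Proposition \ref{P:incl}, Theorem \ref{T:main} and Corollary \ref{C:trace} apply to $f$ with $q=\theta p$. Lemma \ref{L:kob} turns admissible limits into the stated limits.
\end{proof}

\end{document}
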